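# Point interactions moving along rough paths in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation in $\mathbb R^3$ with $n$ point interactions moving along prescribed paths. We construct a unitary propagator for every measurable path if $n=1$, and for non-colliding paths of little Hölder class $1/2$ if $n\ge2$. The interaction survives for paths in $H^{3/4}$, but disappears for some $C^{3/4}$ paths and for Brownian motion. For paths in $H^{5/4}$ the propagator is a flow on the form domains. This proves a conjecture of Dell'Antonio, Figari and Teta for all $n$, and the exponent $5/4$ cannot be lowered.

## 1. Introduction

### 1.1 The problem and previous results

Let $I=[T_0,T]$, let $y_j:I\to\mathbb R^3$ be $n$ paths, and let $\alpha_j(t)$ be real strengths. Put $G(x)=(4\pi|x|)^{-1}$ and $G_1=e^{-|x|}G$. The equation is
$$i\partial_t\psi=-\Delta\psi-\sum_j q_j(t)\delta_{y_j(t)},\qquad \psi(s)=f.\tag{1}$$
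The charges $q_j$ are determined by the boundary condition
$$B^\varepsilon_j(t):=\Big(e^{\varepsilon\Delta}\big[\psi(t)-q_j(t)G(\cdot-y_j(t))\big]\Big)(y_j(t))\longrightarrow\alpha_j(t)q_j(t)\quad(\varepsilon\downarrow0).\tag{2}$$
The form domain of the Hamiltonian at time $t$ is
$$V_t=\Big\{u+\sum_j q_jG_1(\cdot-y_j(t)):\ u\in H^1(\mathbb R^3),\ q\in\mathbb C^n\Big\},$$
with norm $\|u\|_{H^1}+|q|$. For $v=\xi+\sum p_jG(\cdot-y_j)$ and $\psi=\phi+\sum q_jG(\cdot-y_j)$ in $V_t$, the form is
$$\mathcal B_t(v,\psi)=\langle\nabla\xi,\nabla\phi\rangle+\sum_j\alpha_j\bar p_jq_j-\sum_{j\ne l}G(y_j-y_l)\bar p_jq_l .$$

Dell'Antonio, Figari and Teta [DFT] treated non-colliding $C^3$ paths. They constructed a weak solution $\psi(t)\in V_t$ for $f\in C_c^\infty$ supported away from the centres, and extended the evolution to a unitary propagator. They conjectured that it is a continuous flow on the spaces $V_t$. Posilicano [P] constructed the propagator and proved the conjecture for one centre on a $C^2$ path, by passing to the co-moving frame.

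To my knowledge these are the best previous results; see also the recent discussion in [AET]. Rough motion has been studied for regular potentials [BS].

| | Previously | This paper |
|---|---|---|
| Propagator, $n=1$ | $C^2$ [P] | any measurable path |
| Propagator, $n\ge2$ | $C^3$ [DFT] | little Hölder class $1/2$ |
| Flow on $V_t$, $n=1$ | $C^2$ [P] | $H^{5/4}$, sharp exponent |
| Flow on $V_t$, $n\ge2$ | conjectured [DFT] | $H^{5/4}$ |

### 1.2 The charge equation

Scalar products are antilinear in the first argument, and $J$ denotes a compact subinterval of $I$. Paths are extended to $\mathbb R$ by their endpoint values, and charges by zero. We write $y\in c^{1/2}$ if
$$\lim_{\delta\downarrow0}\ \sup_{0<|t-\tau|\le\delta}\frac{|y(t)-y(\tau)|}{|t-\tau|^{1/2}}=0.\tag{3}$$
This class contains $H^1(I)$ and $C^\gamma(I)$ for $\gamma>1/2$. Our standing hypothesis is:

**(H)** $\alpha_j\in L^2(I;\mathbb R)$. If $n=1$, the path is measurable. If $n\ge2$, the paths are in $c^{1/2}$ and $y_j(t)\neq y_l(t)$ for all $t$ and $j\ne l$.

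Let $\kappa=(4\pi)^{-3/2}$, and let $g(z,x)=\kappa z^{-3/2}e^{-|x|^2/4z}$ be the kernel of $e^{z\Delta}$. For one path $y$ and $q\in L^1$, define $E_yq$ by
$$\widehat{E_yq}(k)=\int e^{i\tau|k|^2-ik\cdot y(\tau)}q(\tau)\,d\tau .$$
For two paths and $\varepsilon>0$,
$$\langle e^{\varepsilon\Delta}E_yp,E_{\tilde y}q\rangle=\iint \bar p(t)\,g\big(\varepsilon+i(t-\tau),y(t)-\tilde y(\tau)\big)\,q(\tau)\,dt\,d\tau.\tag{4}$$
For a vector of charges put $Eq=\sum_jE_{y_j}q_j$. By Duhamel's formula, (1) is equivalent for $t\ge s$ to
$$\psi(t)=e^{it\Delta}\big(e^{-is\Delta}f+iE(1_{[s,t]}q)\big).\tag{5}$$

On $\Omega=\{(t,\tau):t>\tau\}$ set
$$h=t-\tau,\quad d\mu=h^{-3/2}dt\,d\tau,\quad\theta=\frac{|y(t)-y(\tau)|^2}{4h},\quad\nabla_yq=q(t)-e^{i\theta}q(\tau).$$
Define
$$\|q\|_y^2=\frac\kappa{\sqrt2}\|\nabla_yq\|_{L^2(\mu)}^2+\|E_yq\|_2^2,$$
$$\mathfrak a_y(p,q)=\frac\kappa{\sqrt2}\langle\nabla_yp,\nabla_yq\rangle_{L^2(\mu)}-\frac{1+i}2\langle E_yp,E_yq\rangle .$$
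Let $\mathcal Q_y(J)=\{q\in L^2(J):\|q\|_y<\infty\}$ and $\mathcal Q(J)=\bigoplus_j\mathcal Q_{y_j}(J)$.

The main observation is that $\mathfrak a_y$ is the renormalized self-interaction of a centre (Lemma 2), and that for every path
$$\operatorname{Re}\big[(1+3i)\,\mathfrak a_y(q,q)\big]=\|q\|_y^2.\tag{6}$$

For $j\ne l$ put
$$D^\varepsilon_{jl}q(t)=i\int_{-\infty}^tg\big(\varepsilon+ih,y_j(t)-y_l(\tau)\big)q(\tau)\,d\tau,$$
and define
$$A(p,q)=\sum_j\big[\mathfrak a_{y_j}(p_j,q_j)+\langle p_j,\alpha_jq_j\rangle\big]-\sum_{j\ne l}\lim_{\varepsilon\downarrow0}\langle p_j,D_{jl}^\varepsilon q_l\rangle .$$
Section 3 shows that the limits exist. The *charge equation* is
$$A(p,q)=\langle Ep,e^{-is\Delta}f\rangle\qquad\text{for all }p\in\mathcal Q([s,T]).\tag{7}$$

### 1.3 Results

**Theorem 1 (the propagator).** Assume (H). For every $s\in I$ and $f\in L^2(\mathbb R^3)$, equation (7) has a unique solution $q\in\mathcal Q([s,T])$.

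(a) With $\psi$ given by (5), the operators $U(t,s)f=\psi(t)$ and $U(s,t)=U(t,s)^*$, $t\ge s$, form a strongly continuous unitary propagator.

(b) $\|q\|_{L^4}\le C\|f\|_2$. For $n=1$ the constant depends only on $\|\alpha\|_{L^2}$, and not on the path.

(c) If the paths are in $c^{1/2}$, then (7) is equivalent to (2) tested against all $p\in\mathcal Q([s,T])$.

For $C^3$ paths and constant strengths, $U$ is the propagator of [DFT]; see the end of Section 5.

For configurations satisfying (H) with the same strengths, $y^m\to y$ will mean the following. If $n=1$, it is convergence almost everywhere. If $n\ge2$, it is uniform convergence, with (3) uniform in $m$. Let
$$w_\gamma(t)=\sum_{m\ge0}4^{-\gamma m}\cos(4^mt).$$

**Theorem 2 (the threshold $3/4$).** Assume (H).

(a) If $y_j\in H^{3/4}(I)$, then $C_c^\infty(\operatorname{int}J)$ is a dense subspace of $\mathcal Q_{y_j}(J)$.

(b) $U$ is the free propagator if and only if $\mathcal Q(I)=\{0\}$.

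(c) Let $y^m\to y$. Suppose that for each $j$, either $y_j^m\to y_j$ in $H^{3/4}(I)$ or $\mathcal Q_{y_j}(I)=\{0\}$. Then $U^m(t,s)\to U(t,s)$ strongly.

(d) Let $n=1$, let $y$ be smooth, and let $\lambda\ne0$. The $C^{3/4}$ path $y+\lambda w_{3/4}e_1$ has the free propagator.

(e) Let $n=1$, and let $y$ be fractional Brownian motion in $\mathbb R^3$ with Hurst index $\mathsf H\in(0,1)$. Almost surely, $U$ is free if $\mathsf H\le3/4$ and is not free if $\mathsf H>3/4$.

Thus for paths in $H^{3/4}\cap c^{1/2}$, for example in $H^1$ or in $C^\gamma$ with $\gamma>3/4$, it suffices to impose (2) in distributions.

For $n=1$, the propagator of [DFT] has a unique continuous extension to all $H^{3/4}$ paths, and this extension is never free. In contrast, Section 5 shows that the propagator of [DFT] is discontinuous at every smooth path for the $C^{3/4}$ norm, and hence for every $H^r$ norm with $r<3/4$.

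**Theorem 3 (the threshold $5/4$).**

(a) Assume (H), $y_j\in H^{5/4}(I)$ and $\alpha_j\in H^{1/4}(I)$. Then $U(t,s):V_s\to V_t$ is an isomorphism for all $s,t$. For $f\in V_s$ and $t\in[s,T]$,
$$\psi(t)=u(t)+\sum_jq_j(t)G_1(\cdot-y_j(t)),\qquad \|u\|_{C([s,T];H^1)}+\|q\|_{H^{3/4}(s,T)}\le C\|f\|_{V_s}.$$
The weak equation $i\langle v,\partial_t\psi\rangle=\mathcal B_t(v,\psi)$, $v\in V_t$, holds in the sense that
$$\lim_{\varepsilon\downarrow0}\int_s^T\big\|\,\langle\,\cdot\,,ie^{\varepsilon\Delta}\partial_t\psi(t)\rangle-\mathcal B_t(\cdot,\psi(t))\big\|_{V_t^*}^2\,dt=0.\tag{8}$$
Moreover, $\psi$ is the only solution of (8) with $\psi(s)=f$ that is continuous in $L^2$, bounded in $V_t$, and has $\partial_t\psi\in L^2_tH^{-1}$. The same statements hold backward in time.

(b) Let $n=1$ and $y=w_{5/4}e_1$. This path is in $C^{1,1/4}$, hence in $H^r(I)$ for all $r<5/4$. For every real $\alpha\in L^2$ and all $s<t$, there is $f\in C_c^\infty(\mathbb R^3\setminus\{y(s)\})$ with $U(t,s)f\notin V_t$.

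**Scope.** Collisions are not treated, and I do not claim that $c^{1/2}$ is necessary when $n\ge2$. For a single path outside $c^{1/2}$, the boundary condition is understood as (7).

**Tools and credit.** Representation (5) is that of [SY, DFT]. The exponent $1/4$ for strengths appears in one dimension in [HMN], and $H^{3/4}$ charges appear for fixed centres in [ADFT]. Lemma 1 adapts the fractional diamagnetic inequality (see [dAS]), the IMS localization formula, and the truncation argument for magnetic forms [S]. The algebra behind unitarity is that of Livšic's characteristic function.

Put $[u]^2=\int_\Omega|u(t)-u(\tau)|^2d\mu$. This is a constant times the squared $\dot H^{1/4}(\mathbb R)$ seminorm. Besides interpolation of Sobolev spaces, we use three standard facts.

- **(S1)** For $u\in L^2(\mathbb R)$, $\ \|u\|_4^2+\sup_r\int|u(t)|^2|t-r|^{-1/2}dt\le C[u]^2$ (Sobolev and Hardy).
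- **(S2)** Multiplication by $1_J$ is uniformly bounded on $H^{\pm1/4}(\mathbb R)$ and strongly continuous in the endpoints of $J$. Hence our extension of paths is continuous from $H^r(I)$ to $H^r_{\rm loc}(\mathbb R)$ for $r=3/4$ and $r=5/4$.
- **(S3)** Multiplication is bounded from $H^{1/4}\times H^{5/8}$ to $H^{1/4}$.

## 2. One centre

**Lemma 1.** Let $y$ be measurable. The following hold with absolute constants.

(a) $[\,|q|\,]^2+\|q\|_4^2+\sup_r\int|q|^2|t-r|^{-1/2}dt\lesssim\|q\|_y^2$, and $\mathcal Q_y(J)$ is a Hilbert space.

(b) $\|1_Jq\|_y\lesssim\|q\|_y$, and $1_Jq\in\mathcal Q_y(I)$ depends continuously on the endpoints of $J$.

(c) $\mathfrak a_y(p,q)=0$ if $p$ is supported in $(-\infty,r]$ and $q$ in $[r,\infty)$.

(d) The bounded elements of $\mathcal Q_y(J)$ are dense in it.

*Proof.* (a) Use $\big||q(t)|-|q(\tau)|\big|\le|\nabla_yq|$ and (S1). Completeness then follows from Fatou's lemma. In particular, a bounded sequence in $\mathcal Q_y(J)$ that converges in $L^2$ converges weakly in $\mathcal Q_y(J)$.

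(b) Let $q_-=1_{(-\infty,r)}q$, $q_+=q-q_-$ and $\Omega_r=\{\tau<r<t\}$. By (a),
$$\int_{\Omega_r}\big(|q(t)|^2+|q(\tau)|^2\big)d\mu=2\int|q|^2|t-r|^{-1/2}dt\lesssim\|q\|_y^2.\tag{9}$$
Outside $\Omega_r$ we have $|\nabla_yq_\pm|\le|\nabla_yq|$. Hence $\|\nabla_yq_\pm\|_{L^2(\mu)}\lesssim\|q\|_y$.

Since $|g(\varepsilon\pm ih,x)|\le\kappa h^{-3/2}$, formulas (4) and (9) give $|\langle e^{\varepsilon\Delta}E_yq_-,E_yq_+\rangle|\lesssim\|q\|_y^2$. Expanding $\|e^{\varepsilon\Delta/2}E_y(q_-+q_+)\|^2$ and letting $\varepsilon\downarrow0$ gives $\|E_yq_\pm\|\lesssim\|q\|_y$. This proves the bound.

For continuity, let $P_\delta$ be multiplication by $1_{[r,r+\delta]}$. Then $P_\delta q\rightharpoonup0$ as $\delta\downarrow0$. By Mazur's lemma, some finite convex combination $v=\sum\lambda_iP_{\delta_i}q$ has arbitrarily small norm. For $\delta<\min\delta_i$ we have $P_\delta q=P_\delta v$. Hence $\|P_\delta q\|_y\to0$. The intervals $[r-\delta,r]$ are treated in the same way.

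(c) The integral $X=\int_{\Omega_r}e^{-i\theta}\bar p(\tau)q(t)\,d\mu$ converges absolutely by (9). Expanding the product gives $\langle\nabla_yp,\nabla_yq\rangle=-X$. Dominated convergence in (4) gives $\langle E_yp,E_yq\rangle=\kappa e^{3\pi i/4}X$. Since $\frac{1+i}2e^{3\pi i/4}=-2^{-1/2}$, the two terms of $\mathfrak a_y(p,q)$ cancel.

(d) Put $\vartheta=\arctan(|q|/R)$, $q'=q\cos\vartheta$ and $q''=q\sin\vartheta$. Then $|q'|\le R$. The map $z\mapsto z(1+|z|^2/R^2)^{-1/2}$ is $1$-Lipschitz and commutes with phases, so $|\nabla_yq'|\le|\nabla_yq|$. By (4),
$$\|e^{\varepsilon\Delta/2}E_yq'\|^2+\|e^{\varepsilon\Delta/2}E_yq''\|^2\le\|E_yq\|^2+\kappa\int_\Omega|q(t)q(\tau)|\,|\vartheta(t)-\vartheta(\tau)|^2d\mu .$$
For $u,v>0$,
$$|\arctan(u/R)-\arctan(v/R)|\le|\log(u/v)|\le|u-v|/\sqrt{uv}.$$
So the last integral is at most $[\,|q|\,]^2$. Thus $q'$ is bounded in $\mathcal Q_y(J)$ and converges weakly to $q$ as $R\to\infty$. A weakly dense subspace is dense. ∎

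We now connect $\mathfrak a_y$ with (2). Since $(e^{\varepsilon\Delta}G)(0)=2\kappa\varepsilon^{-1/2}=i\int_0^\infty g(\varepsilon+ih,0)\,dh$, formula (5) gives
$$B_j^\varepsilon(t)=\big(e^{(\varepsilon+i(t-s))\Delta}f\big)(y_j(t))-(\Lambda^\varepsilon-K^\varepsilon_{y_j})q_j(t)+\sum_{l\ne j}D^\varepsilon_{jl}q_l(t).\tag{10}$$
Here
$$\Lambda^\varepsilon q(t)=i\int_0^\infty g(\varepsilon+ih,0)\big(q(t)-q(t-h)\big)dh,\qquad K_y^\varepsilon q(t)=i\int_{-\infty}^tr_\varepsilon(t,\tau)q(\tau)\,d\tau,$$
and, with $z=\varepsilon+ih$,
$$r_\varepsilon=\kappa z^{-3/2}\big(e^{-\theta h/z}-1\big),\qquad|r_\varepsilon|\le\kappa\theta h^{-3/2}.\tag{11}$$
We also allow $\varepsilon=0$. On $e^{-i\omega t}$, the operator $\Lambda^\varepsilon$ acts by a symbol bounded by $C|\omega|^{1/2}$. As $\varepsilon\downarrow0$ this symbol converges to
$$\lambda(\omega)=(4\pi)^{-1}e^{-i\pi/4}(-i\omega)^{1/2}.$$
Define
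$$W(t)=\int_{\mathbb R}\frac{|y(t)-y(\tau)|^2}{|t-\tau|^{5/2}}\,d\tau\in[0,\infty],\qquad \|q\|_W^2=[q]^2+\int W|q|^2 .$$
With $\Sigma=|q(t)|^2+|q(\tau)|^2$, we have $\int_\Omega\theta\Sigma\,d\mu=\frac14\int W|q|^2$. Since $|e^{i\theta}-1|^2\le2\theta$,
$$[q]^2\le2\|\nabla_yq\|^2_{L^2(\mu)}+\int W|q|^2.\tag{12}$$

**Lemma 2.** For every measurable path, $\|q\|_y\lesssim\|q\|_W$. If $\|p\|_W$ and $\|q\|_W$ are finite, then
$$\lim_{\varepsilon\downarrow0}\langle p,(\Lambda^\varepsilon-K_y^\varepsilon)q\rangle=\langle p,(\Lambda^0-K_y^0)q\rangle=\mathfrak a_y(p,q).$$

*Proof.* The first equality follows by dominated convergence, using (11) and the bound on the symbol.

For the path $y=0$, Plancherel's theorem shows that the quadratic forms $\frac\kappa{\sqrt2}[q]^2$ and $\|E_0q\|^2$ have symbols $|\omega|^{1/2}/4\pi$ and $\omega_+^{1/2}/2\pi$. Hence $\mathfrak a_0$ has symbol $\lambda$.

For a general path put $Z=\int_\Omega\bar q(t)(e^{i\theta}-1)q(\tau)\,d\mu$, so that $|Z|\le\int W|q|^2$. Expanding the square, and using (4) and (11), we obtain
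$$\|\nabla_yq\|_{L^2(\mu)}^2=[q]^2-2\operatorname{Re}Z,\qquad\|E_yq\|^2=\|E_0q\|^2+2\kappa\operatorname{Re}(e^{-3\pi i/4}Z).\tag{13}$$
This proves the norm bound. It also gives
$$\mathfrak a_y(q,q)-\mathfrak a_0(q,q)=-\kappa e^{-i\pi/4}Z=-\langle q,K_y^0q\rangle .$$
Polarization finishes the proof. ∎

**Lemma 3.** If $y\in c^{1/2}$, then $\|q\|_W\lesssim\|q\|_y$ on $\mathcal Q_y(I)$. The constant is uniform over bounded families of paths for which (3) is uniform.

*Proof.* The real part of $r_\varepsilon$ changes sign, but its average in $\varepsilon$ is positive for small $\theta$. Put $\tilde r_\eta=\eta^{-1}\int_0^\eta r_\varepsilon\,d\varepsilon$. We claim that, with absolute constants $c,C>0$,
$$|\tilde r_\eta|\le C\frac{\theta h^{-1/2}}{h+\eta},\qquad\operatorname{Re}\tilde r_\eta\ge(c-C\theta)\frac{\theta h^{-1/2}}{h+\eta}.\tag{14}$$
Indeed, $|r_\varepsilon|\le\kappa\theta h|z|^{-5/2}$ and $|r_\varepsilon+\kappa\theta hz^{-5/2}|\le\kappa\theta^2h|z|^{-5/2}$, while
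$$\frac1\eta\int_0^\eta h|z|^{-5/2}d\varepsilon\lesssim \frac{h^{-1/2}}{h+\eta}.$$
Moreover,
$$-\operatorname{Re}\frac1\eta\int_0^\eta hz^{-5/2}d\varepsilon=\frac{2h^{-1/2}}{3\eta}\,M(\eta/h),\qquad M(u)=2^{-1/2}+\operatorname{Re}(u+i)^{-3/2}.$$
For $u>0$ we have $|u+i|>1$ and $0<\arg(u+i)<\pi/2$, so $M(u)>0$. Also $M(0)=0$, $M'(0)>0$ and $M(\infty)>0$. Thus $M(u)\ge cu/(1+u)$, which proves (14).

Fix a small $\delta>0$, and choose $h_0$ so that $\theta\le\delta$ on $\Omega'=\{0<h\le h_0\}$. Since $\theta$ is bounded on $\Omega$, the region $h>h_0$ contributes $O(\|q\|_2^2)$ to the integrals below. The quantity
$$X_\eta=\int_{\Omega'}\theta\,\Sigma\,\frac h{h+\eta}\,d\mu$$
is finite. On $\Omega'$,
$$|2\bar q(t)q(\tau)-\Sigma|\le\big(|q(t)|+|q(\tau)|\big)|q(t)-q(\tau)|\le2\Sigma^{1/2}|\nabla_yq|+2\delta\Sigma .$$
Average (4) over $\varepsilon\in(0,\eta)$, and drop the nonnegative contribution of the constant path. By (14) and Cauchy–Schwarz,
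$$\|E_yq\|^2\ge2\operatorname{Re}\iint_\Omega\bar q(t)\tilde r_\eta\, q(\tau)\,dt\,d\tau\ge(c-C\delta)X_\eta-CX_\eta^{1/2}\|\nabla_yq\|_{L^2(\mu)}-C'\|q\|_2^2 .$$
For small $\delta$ this gives $X_\eta\lesssim\|q\|_y^2$. Letting $\eta\downarrow0$ yields $\int W|q|^2\lesssim\|q\|_y^2$, and (12) completes the proof. ∎

## 3. Two different centres

Let $y,\tilde y\in c^{1/2}$ satisfy $|y(t)-\tilde y(t)|\ge d_0>0$, and let $D^\varepsilon$ be the corresponding operator $D^\varepsilon_{jl}$. Fix a dyadic $N_0\ge1$ such that $|y(t)-\tilde y(\tau)|\ge d_0/2$ whenever $|t-\tau|\le4/N_0$.

Choose $\chi\in C_c^\infty(1/2,2)$ with $\sum_{N\in2^{\mathbb Z}}\chi(Nh)=1$ for $h>0$. Write
$$D^\varepsilon=D_*^\varepsilon+\sum_{N\ge N_0}D_N^\varepsilon,$$
where $D_N^\varepsilon$ is obtained by replacing $g$ with $F_N(h,x)=\chi(Nh)g(\varepsilon+ih,x)$.

The kernel of $D_*^\varepsilon$ is supported in $h\ge1/N_0$. It and its first derivatives in $(h,x)$ are $O(h^{-3/2})$. So $D_*^\varepsilon$ is bounded on $L^2$, and from $L^\infty$ to $H^1(I)$ if $y\in H^1$.

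**Lemma 4.** The following hold uniformly for $0\le\varepsilon\le1$ and $N\ge N_0$.

(a) $|\langle p,D_N^\varepsilon q\rangle|\lesssim N^{-7/20}\|p\|_y\|q\|_{\tilde y}$.

(b) If $y,\tilde y\in H^{5/4}(I)$, then
$$\|D_N^\varepsilon q\|_{L^2(I)}\lesssim N^{-7/8}\|q\|_{H^{3/4}(\mathbb R)},\qquad\|D_N^\varepsilon q\|_{H^1(I)}\lesssim N^{5/2}\|q\|_{H^{3/4}(\mathbb R)}.$$

*Proof.* For bounded $x$,
$$|\partial_x^\beta F_N|\lesssim N^{3/2+|\beta|},\qquad|\partial_hF_N|\lesssim N^{7/2}.\tag{15}$$
Let $\sigma=N^{-19/10}$. Let $P$ be convolution in $h$ with a standard even mollifier $\rho_\sigma\ge0$ supported in $[-\sigma,\sigma]$.

We claim that $|PF_N|\le C$ for bounded $x$ with $|x|\ge d_0/2$. Put $z=\varepsilon+ih$.

- If $\varepsilon>N^{-39/40}$, then $h\le2\varepsilon$ on the support of $F_N$. Hence $|F_N|\lesssim\varepsilon^{-3/2}e^{-c/\varepsilon}\le C$.
- Otherwise, integrate by parts in the convolution, using $e^{-|x|^2/4z}=\frac{4z^2}{i|x|^2}\partial_he^{-|x|^2/4z}$. Each step gains a factor $O(|z|^2/\sigma)=O(N^{-1/20})$, so thirty steps suffice.

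Therefore, at the points $x=y(t)-\tilde y(\tau)$,
$$F_N=(1-P)^2F_N+O\big(1_{|h|\le4/N}\big).$$
The error defines an operator of norm $O(N^{-1})$ on $L^2$. It remains to treat $(1-P)^2F_N$. Write $d_au(t)=u(t+a)-u(t)$.

(a) Move one factor $1-P$ to the variable $t$ and the other to $\tau$, by translation. The pairing becomes the average against $\rho_\sigma(a)\rho_\sigma(b)\,da\,db$ of the $(t,\tau)$-integral of a mixed difference. This is the difference, with step $a$ in $t'$ and step $b$ in $\tau'$, of
$$\bar p(t')\,q(\tau')\,F_N\big(t-\tau,\,y(t')-\tilde y(\tau')\big)$$
at $(t',\tau')=(t,\tau)$. By the product rule and (15), it is bounded by
$$CN^{3/2}1_{|t-\tau|\le2/N}\,\big(|d_ap|+N|p||d_ay|\big)(t)\,\big(|d_bq|+N|q||d_b\tilde y|\big)(\tau).$$
We have $\rho_\sigma(a)\lesssim\sigma^{1/2}|a|^{-3/2}$ and $\rho_\sigma(a)\lesssim\sigma^{3/2}|a|^{-5/2}$. By Cauchy–Schwarz,
$$\int\rho_\sigma(a)\big(\|d_ap\|_2+N\|p\,d_ay\|_2\big)da\lesssim(\sigma^{1/4}+N\sigma^{3/4})\|p\|_W\lesssim N^{-17/40}\|p\|_W,$$
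and likewise for $q$. Young's inequality and Lemma 3 give the bound $N^{1/2}N^{-17/20}=N^{-7/20}$.

(b) Now move both factors $1-P$ to $\tau$. This produces the difference $d_ad_b$ of $\tau'\mapsto q(\tau')F_N(t-\tau,y(t)-\tilde y(\tau'))$. By Taylor's formula and (15), it is bounded by
$$CN^{3/2}1_{|t-\tau|\le2/N}\Big(N|q||d_ad_b\tilde y|+\sum_{c\in\{a,b,a+b\}}\big(|d_cq|+N^2|q||d_c\tilde y|^2\big)\Big)(\tau).$$
Since $\dot{\tilde y}\in H^{1/4}\subset L^4$, we have $\|d_ad_b\tilde y\|_2\lesssim\sigma^{5/4}$ and $\|d_c\tilde y\|_4\lesssim\sigma$. Also $H^{3/4}\subset L^\infty$. Young's inequality bounds the operator norm by
$$CN^{1/2}\big(N\sigma^{5/4}+\sigma^{3/4}+N^2\sigma^2\big)\lesssim N^{-7/8}.$$
The $H^1$ bound follows by differentiating under the integral, using (15) and $\dot y\in L^2$. ∎

Each individual kernel converges as $\varepsilon\downarrow0$. By (a), $\langle p,D^\varepsilon q\rangle$ therefore converges to a bounded form $\langle p,D^0q\rangle$. If $p,q$ are supported in $J$ and $|J|\le1/N_0$, only $N>1/(2|J|)$ contribute. Hence
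$$|\langle p,D^0q\rangle|\lesssim|J|^{7/20}\|p\|_y\|q\|_{\tilde y}.\tag{16}$$

## 4. Proof of Theorem 1

The form $A$ is bounded on $\mathcal Q(I)$, since $|\langle p,\alpha q\rangle|\le\|\alpha\|_2\|p\|_4\|q\|_4$. It has three further properties.

**Causality.** $A(p,q)=0$ if $p$ is supported before $q$. This follows from Lemma 1(c) and the definition of $D^\varepsilon_{jl}$.

**Flux identity.** By (4),
$$\langle p_j,D^\varepsilon_{jl}q_l\rangle-\overline{\langle q_l,D^\varepsilon_{lj}p_j\rangle}=i\langle e^{\varepsilon\Delta}E_{y_j}p_j,E_{y_l}q_l\rangle .$$
Together with the definition of $\mathfrak a_y$, this gives
$$A(p,q)-\overline{A(q,p)}=-i\langle Ep,Eq\rangle.\tag{17}$$

**Local coercivity.** By (6), (16) and Lemma 1(a), $I$ has a finite partition into intervals such that
$$\operatorname{Re}[(1+3i)A(q,q)]\ge\tfrac12\|q\|_{\mathcal Q}^2\tag{18}$$
whenever $q$ is supported in one of them. For $n=1$ we only need the $L^2$ norm of $\alpha$ on each interval to be below an absolute constant.

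*Existence and uniqueness.* Let $A_J$ be the operator on $\mathcal Q(J)$ representing $A$. By Lemma 1(b), the partition splits $\mathcal Q(J)$ into a finite topological direct sum. By causality, $A$ is block triangular for this splitting. Its diagonal blocks are invertible by (18) and the Lax–Milgram lemma. Hence $A_J$ is invertible, and (7) has a unique solution. By causality, $1_{[s,t]}q$ solves the same equation on $[s,t]$.

*Unitarity.* Take $J=[s,t]$ and regard $E$ as an operator $\mathcal Q(J)\to L^2$. Then
$$U(t,s)=e^{it\Delta}S_Je^{-is\Delta},\qquad S_J=1+iEA_J^{-1}E^* .$$
Identity (17) says that $A_J^*-A_J=iE^*E$. Consequently
$$S_J^*S_J-1=iE(A_J^*)^{-1}\big(A_J^*-A_J-iE^*E\big)A_J^{-1}E^*=0.$$
The same computation with the two inverses interchanged gives $S_JS_J^*=1$.

*Composition and continuity.* Let $s<r<t$, $q'=1_{[s,r]}q$ and $q''=1_{[r,t]}q$. For $p\in\mathcal Q([r,t])$, causality and (17) give
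$$A(p,q')=-i\langle Ep,Eq'\rangle.\tag{19}$$
Hence $A(p,q'')=\langle Ep,e^{-ir\Delta}\psi(r)\rangle$, which proves $U(t,s)=U(t,r)U(r,s)$.

By Lemma 1(b), $U(t,T_0)$ is strongly continuous in $t$. Therefore $U(t,s)=U(t,T_0)U(s,T_0)^*$ is jointly strongly continuous. This proves (a).

*The bound on the charge.* On each interval of the partition, $q$ solves the charge equation with a datum of norm $\|f\|_2$. By (18), its norm there is at most $2\sqrt{10n}\,\|f\|_2$. Summing gives
$$\|q\|_{\mathcal Q}\le C\|f\|_2,\tag{20}$$
and (b) follows from Lemma 1(a).

*The boundary condition.* For $c^{1/2}$ paths, (10) and Lemmas 2–4 give
$$\lim_{\varepsilon\downarrow0}\sum_j\langle p_j,B_j^\varepsilon-\alpha_jq_j\rangle=\langle Ep,e^{-is\Delta}f\rangle-A(p,q).$$
This proves (c). ∎

**Time reversal.** Put $\check y(t)=y(-t)$, $\check\alpha(t)=\alpha(-t)$ and $\check q(t)=\overline{q(-t)}$. Changing variables gives $\check E\check q=\overline{Eq}$ and $\check A(\check p,\check q)=A(q,p)$. Hence $\check S_{-J}\bar f=\overline{S_J^*f}$, that is,
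$$U(s,t)f=\overline{\check U(-s,-t)\bar f}\qquad(s\le t).\tag{21}$$

## 5. Proof of Theorem 2

**(a)** If $y\in H^{3/4}(I)$, then $\int_IW\lesssim\|y\|_{H^{3/4}}^2$, by the Gagliardo formula for the norm. Lemma 2 gives $C_c^\infty(\operatorname{int}J)\subset\mathcal Q_y(J)$.

By Lemma 1(d), it suffices to approximate a bounded $q\in\mathcal Q_y(J)$. By (12), such a $q$ belongs to $H^{1/4}(\mathbb R)$. Shrink its support by a dilation and mollify. This gives a uniformly bounded sequence in $C_c^\infty(\operatorname{int}J)$ that converges to $q$ in $H^{1/4}$ and, along a subsequence, almost everywhere. The subsequence converges in $\|\cdot\|_W$ by dominated convergence, hence in $\|\cdot\|_y$.

**(b)** If $\mathcal Q(I)=\{0\}$, then $U$ is free.

For the converse, first suppose that $E(1_{[T_0,t]}p)=0$ for all $t$. Differentiating in $t$ gives $\sum_je^{-ik\cdot y_j(t)}p_j(t)=0$ for almost every $t$ and all rational $k$. The centres are distinct, so $p=0$.

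Now let $U$ be free. By what we just showed, the solution of (7) with $s=T_0$ vanishes for every $f$. Hence $E=0$ on $\mathcal Q(I)$. Applying this to the truncations of any $p\in\mathcal Q(I)$ gives $p=0$.

**(c)** It suffices to take $t\ge s$. Let $q^m$ be the charges for the datum $f$. The constants in Lemma 3, Lemma 4(a) and (20), where they are needed, are uniform for large $m$. Any subsequence therefore has a further subsequence with $q^m\rightharpoonup q$ in $L^4$.

For each centre, the factors $e^{i\theta^m}$ and $e^{-ik\cdot y^m}$ converge boundedly almost everywhere. Together with the uniform bounds, this gives
$$\nabla_{y^m}q^m\rightharpoonup\nabla_yq\ \text{ in }L^2(\mu),\qquad E_{y^m}(1_Jq^m)\rightharpoonup E_y(1_Jq)\ \text{ in }L^2(\mathbb R^3).\tag{22}$$
Thus $q\in\mathcal Q([s,T])$.

Take $p$ with $p_j=0$ if $\mathcal Q_{y_j}(I)=\{0\}$, and with $p_j\in C_c^\infty(s,T)$ otherwise. Such $p$ are dense by (a). For a centre of the second kind, convergence in $H^{3/4}$ implies $\theta^m\to\theta$ in $L^1(\mu)$ on the set where $t\in I$ or $\tau\in I$. Hence $\nabla_{y^m}p\to\nabla_yp$ strongly. By (13), $\|E_{y^m}p\|\to\|E_yp\|$, so $E_{y^m}p\to E_yp$ strongly as well.

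The terms with $j\ne l$ also converge. Indeed, each dyadic kernel converges uniformly, and Lemma 4(a) controls the tail.

We may therefore pass to the limit in (7), and $q$ is its unique solution. By (5) and (22), $U^m(t,s)f\rightharpoonup U(t,s)f$. All these vectors have the same norm, so the convergence is strong.

**(d)** Write $w=w_{3/4}$. Choose a Schwartz function $\varphi$ such that $\int\varphi(h)e^{i\nu h}dh$ is supported in $1/2<\nu<2$ and equals $1$ at $\nu=1$. With $\tilde\varphi(h)=|h|^{5/4}\varphi(h)$,
$$\int\frac{w(t+h)-w(t)}{|h|^{5/4}}\;2^m\tilde\varphi(4^mh)\,dh=\tfrac12e^{i4^mt}.$$
The functions $2^m\tilde\varphi(4^m\cdot)$ tend weakly to zero in $L^2$. So for every $t$ the first factor is not in $L^2(dh)$.

The divergence occurs at $h=0$, and adding a smooth path does not remove it. Thus $W=\infty$ throughout the interior of $I$. By Lemma 3, $\mathcal Q(I)=\{0\}$.

**(e)** If $\mathsf H>3/4$, the path is almost surely in $C^\gamma$ for some $\gamma>3/4$, hence in $H^{3/4}$. Apply (a) and (b).

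For the other cases we use an elementary fact. Let $X_h\ge0$ be jointly measurable random variables with $\sup_h\mathbb P(X_h<\eta)\to0$ as $\eta\downarrow0$. Let $\nu$ be an infinite $\sigma$-finite measure. Then $\int X_h\,d\nu=\infty$ almost surely. Indeed, if $F=\{\int X_h\,d\nu\le R\}$ had positive probability, then $\inf_h\mathbb E[1_FX_h]>0$, contradicting Tonelli's theorem.

Fix an interior time $t$, and let $h$ range over a small interval $(0,h_0)$.

If $1/2<\mathsf H\le3/4$, take $X_h=h^{-2\mathsf H}|y(t+h)-y(t)|^2$ and $d\nu=h^{2\mathsf H-5/2}dh$. By Fubini's theorem, almost surely $W=\infty$ almost everywhere on $I$. The path is in $c^{1/2}$, so Lemma 3 gives $\mathcal Q(I)=\{0\}$.

If $\mathsf H\le1/2$, put
$$\Theta=\theta(t+2h,t+h)+\theta(t+h,t)-\theta(t+2h,t)=\frac{|y(t+2h)-2y(t+h)+y(t)|^2}{8h}.$$
The quantity $|q(t)||e^{i\Theta}-1|$ is at most the sum of $|\nabla_yq|$ over these three pairs of times. Hence
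$$\int|q(t)|^2\int_0^\infty|e^{i\Theta}-1|^2h^{-3/2}dh\,dt\lesssim\|q\|_y^2.$$
Now $\Theta$ is distributed as $ch^{2\mathsf H-1}$ times a $\chi^2_3$ variable. The prefactor is bounded below, and the $\chi_3^2$ density is bounded and unimodal. So $\mathbb P(|e^{i\Theta}-1|<\eta)\le C\eta$ uniformly in $h$. By the fact above, almost surely the inner integral is infinite for almost every $t\in I$. Again $\mathcal Q(I)=\{0\}$. ∎

**Discontinuity in $C^{3/4}$.** Let $n=1$ and let $y$ be smooth. Fix $s<t$ with $U(t,s)\ne e^{i(t-s)\Delta}$. The partial sums $w^M$ of $w_{3/4}$ are bounded in $C^{3/4}$. By (c) and (d), we can choose $M(m)$ so that the propagators of the smooth paths $y+m^{-1}w^{M(m)}e_1$ converge strongly to $e^{i(t-s)\Delta}$. These paths converge to $y$ in $C^{3/4}$.

**Agreement with [DFT].** The charges in [DFT] lie in $W^{1,1}(s,T)\subset H^{1/4}(s,T)$, and hence in $\mathcal Q([s,T])$. Equation (33) of that paper is (2) after one integration by parts in time. The limit $\varepsilon\downarrow0$ may be taken under the integral, because $e^{(\varepsilon+ih)\Delta}G$ and its gradient, evaluated at $y_j(t)-y_l(\tau)$, are $O(h^{-1/2})$ uniformly in $\varepsilon$. So (2) holds in distributions. By Theorems 1(c) and 2(a), the two propagators coincide.

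## 6. Proof of Theorem 3

### Part (a)

Enlarge $I$ so that it contains $s-1$, extending the strengths by zero. Since $\dot y_j\in H^{1/4}\subset L^4$, each path is in $c^{1/2}$ and satisfies
$$\|W\|_{L^2(I)}\le\int\|d_hy\|_{L^4(I)}^2|h|^{-5/2}dh<\infty .$$
By (S1) and Lemmas 2 and 3, $\mathcal Q_{y_j}(J)=H^{1/4}(J)$.

**Step 1: a trace estimate.** For one path put $\operatorname{Tr}\phi(t)=(e^{it\Delta}\phi)(y(t))$. We claim that
$$\operatorname{Tr}:H^1(\mathbb R^3)\to H^{1/4}(I)\quad\text{and, by duality,}\quad E_y:H^{-1/4}(I)\to H^{-1}(\mathbb R^3)\tag{23}$$
are bounded.

Since $E_y:H^{1/4}\to L^2$ is bounded, so is $\operatorname{Tr}:L^2\to H^{-1/4}$. For $N\ge1$, let $M_N<\infty$ be the $L^2\to L^2(I)$ norm of $\operatorname{Tr}$ on functions with Fourier support in $|k|\le N$. For such functions,
$$\partial_t\operatorname{Tr}\phi=i\operatorname{Tr}\Delta\phi+\dot y\cdot\operatorname{Tr}\nabla\phi .$$
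Bernstein's inequality gives $\|\operatorname{Tr}\phi\|_{H^1}\lesssim(N^2M_N+N^{5/2})\|\phi\|_2$. Interpolating between $H^{-1/4}$ and $H^1$ gives $M_N^5\lesssim N^2M_N+N^{5/2}$. Hence $M_N\lesssim N^{1/2}$.

The Littlewood–Paley pieces of $\phi$ therefore satisfy
$$\|\operatorname{Tr}\phi_N\|_{L^2}+N^{-2}\|\operatorname{Tr}\phi_N\|_{H^1}\lesssim N^{-1/2}\|\phi_N\|_{H^1}.$$
Since $H^{1/4}=(L^2,H^1)_{1/4,2}$, the $J$-method of real interpolation gives (23).

**Step 2: the singular part.** Let $q\in H^{3/4}(r,T)$ and $J=[r,t]$. Integration by parts in the definition of $\widehat{E_yq}$ gives
$$iE_y(1_Jq)=\Big[q(\tau)e^{-i\tau\Delta}G_1(\cdot-y(\tau))\Big]_{\tau=r}^{\tau=t}-(1-\Delta)^{-1}\Big\{E_y\big(1_J(\dot q-iq)\big)-\operatorname{div}E_y(1_J\,\dot y\,q)\Big\}.\tag{24}$$
This holds first for smooth $q$, and then by density. We have $\dot q\in H^{-1/4}$, and $\dot yq\in H^{1/4}$ by (S3). By (23) and (S2), the last term in (24) is a continuous $H^1$-valued function of $t$, bounded by $C\|q\|_{H^{3/4}}$.

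**Step 3: a Fredholm equation.** Let $X=\{v\in H^{3/4}(s,T)^n:v(s)=0\}$ and $Y=H^{1/4}(s,T)^n$. Extend elements of $X$ by zero to the left, and boundedly in $H^{3/4}$ to the right. By causality, the choice of the right extension does not matter.

The operator $\Lambda^0:X\to Y$ is an isomorphism. Its inverse is a multiple of the Abel integral. On $[s,T]$ this is convolution with a smoothly truncated $t_+^{-1/2}$, whose Fourier transform is $O((1+|\omega|)^{-1/2})$.

In matrix notation, put $R=\alpha-K^0-D^0$. We claim that $R$ is compact from $H^{3/4}$ functions supported in a fixed bounded interval to $Y$.

For $\alpha$ this follows from (S3) and Rellich's theorem.

For $K^0$, put $v_h(t)=h^{-1}\int_{t-h}^t\dot y$ and $m_h=e^{ih|v_h|^2/4}-1$. Then
$$K^0_yq(t)=\kappa e^{-i\pi/4}\int_0^\infty h^{-3/2}m_h(t)\,q(t-h)\,dh,$$
and only a bounded range of $h$ contributes. We have $\|v_h\|_\infty\lesssim h^{-1/4}$ and $\|v_h\|_{H^{1/4}}\lesssim1$. Thus
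$$\|m_h\|_{H^{1/4}}\lesssim h\|v_h\|_\infty\|v_h\|_{H^{1/4}}\lesssim h^{3/4}.$$
By (S3), $K^0$ is bounded from $H^{5/8}$ to $Y$, and hence compact on $H^{3/4}$.

For $D^0$, each piece maps boundedly into $H^1(I)$ and so is compact into $Y$. Interpolation in Lemma 4(b) bounds the norm of $D_N^0$ by $CN^{-21/32+5/8}=CN^{-1/32}$, which is summable. This proves the claim.

Thus $\Lambda^0+R:X\to Y$ is Fredholm of index zero. By Lemma 2, an element of its kernel solves (7) with $f=0$, and so vanishes. Therefore $\Lambda^0+R$ is invertible.

**Step 4: regularity.** Let $f\in V_s$ have charges $q^0$. Put $\beta(t)=q^0\zeta(t-s)$, where $\zeta\in C_c^\infty(-1,1)$ and $\zeta(0)=1$. Put $\beta_-=1_{[s-1,s]}\beta$. By (24),
$$\phi_0:=e^{-is\Delta}f-iE\beta_-\in H^1,\qquad\|\phi_0\|_{H^1}\lesssim\|f\|_{V_s}.$$
By Steps 1 and 3, there is $v\in X$ with $\|v\|_X\lesssim\|f\|_{V_s}$ such that $\tilde q=\beta+v$ satisfies
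$$(\Lambda^0+R)\tilde q=\operatorname{Tr}\phi_0\quad\text{on }(s,T).\tag{25}$$
Let $q=1_{[s,T]}\tilde q$. For $p\in\mathcal Q([s,T])$, equation (25) says that $A(p,q)+A(p,\beta_-)=\langle Ep,\phi_0\rangle$. As in (19), $A(p,\beta_-)=-i\langle Ep,E\beta_-\rangle$. Hence $q$ is the solution of (7).

So $q\in H^{3/4}(s,T)$ and $q(s)=q^0$. Inserting (24) in (5) gives the stated decomposition, continuity and bound. By (21), the same holds backward in time. Therefore $U(t,s):V_s\to V_t$ is an isomorphism.

**Step 5: the weak equation.** On $[s,T]$ we have $\psi(t)=e^{it\Delta}(\phi_0+iE(1_{[s-1,t]}\tilde q))$. As in (10),
$$B^\varepsilon=\operatorname{Tr}e^{\varepsilon\Delta}\phi_0-(\Lambda^\varepsilon-K^\varepsilon-D^\varepsilon)\tilde q .$$
The four terms converge in $L^2(s,T)$. The reasons are, in order: (23); the bound on the symbol of $\Lambda^\varepsilon$; (11) together with $W\in L^2$; and Lemma 4(b). By (25), $B^\varepsilon\to\alpha q$ in $L^2(s,T)$.

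Write $\psi=\phi+\sum q_jG(\cdot-y_j)$. Then (1) reads $i\partial_t\psi=-\Delta\phi$. For $v=\xi+\sum p_jG(\cdot-y_j)\in V_t$,
$$\langle v,ie^{\varepsilon\Delta}\partial_t\psi\rangle=\langle\nabla\xi,e^{\varepsilon\Delta}\nabla\phi\rangle+\sum_j\bar p_j\Big(B_j^\varepsilon-\sum_{l\ne j}(e^{\varepsilon\Delta}G)(y_j-y_l)\,q_l\Big).$$
This proves (8).

Finally, for any solution of (8) in the stated class,
$$\frac d{dt}\langle\psi,e^{\varepsilon\Delta}\psi\rangle=2\operatorname{Im}\langle\psi,ie^{\varepsilon\Delta}\partial_t\psi\rangle\longrightarrow2\operatorname{Im}\mathcal B_t(\psi,\psi)=0\quad\text{in }L^1(s,T).$$
So its $L^2$ norm is constant. Applied to the difference of two solutions, this gives uniqueness. ∎

### Part (b)

Write $w=w_{5/4}$. Suppose that $f\in V_s$ and $\psi(t)\in V_t$, and let $q$ denote the charge restricted to $[s,t]$. We show that $q=0$.

Choose $\zeta\in C_c^\infty(1/2,3/2)$ equal to $1$ on $[3/4,5/4]$, and put $b(k)=k_1|k|^{-3}\zeta(|k|^2)$. For $\varphi\in C_c^\infty(s,t)$, $N=2^M$ and $\omega=N^2$, set
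$$p_N(\tau)=e^{-i\omega\tau}\varphi(\tau),\qquad\hat u_N(k)=b(k/N)\,\widehat{E_yp_N}(k).$$
The path is Lipschitz, so $W$ is bounded. Lemma 2 gives $\|u_N\|_2\lesssim N^{1/2}$. We compute $\langle E_yq,u_N\rangle$ in two ways.

*First computation.* We have $iE_yq=e^{-it\Delta}\psi(t)-e^{-is\Delta}f$. This is an $H^1$ function plus multiples of $e^{-ir\Delta}G_1(\cdot-y(r))$, $r\in\{s,t\}$.

Since $\hat u_N$ is supported where $|k|\sim N$, the $H^1$ function contributes $o(N^{-1})\|u_N\|_2$. The other terms contribute $O(N^{-\infty})$ by nonstationary phase in $k$, because $s$ and $t$ have positive distance from $\operatorname{supp}\varphi$. Thus
$$\langle E_yq,u_N\rangle=o(N^{-1/2}).\tag{26}$$

*Second computation.* We have $\langle E_yq,u_N\rangle=\int\bar q\operatorname{Tr}u_N$. Put
$$\Phi(a,x)=(2\pi)^{-3}\int b(k)e^{-ia|k|^2+ik_1x}dk,\qquad a,x\in\mathbb R.$$
Then
$$\operatorname{Tr}u_N(r)=N\int\Phi\big(a,N[w(r)-w(r-a/\omega)]\big)\,p_N(r-a/\omega)\,da.$$
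The second argument of $\Phi$ is $O(|a|/N)$. In the region $|x|\le|a|$, all derivatives of $\Phi$ decay rapidly in $a$, by nonstationary phase. Also $\Phi$ is odd in $x$. Polar coordinates show that $\Psi(a)=\partial_x\Phi(a,0)$ satisfies
$$\int\Psi(a)e^{i\nu a}da=c\,\zeta(\nu),\qquad c\ne0.$$
Taylor expansion of $\Phi$ and $\varphi$ gives, uniformly in $r$,
$$\operatorname{Tr}u_N(r)=N^2\varphi(r)e^{-i\omega r}\int\Psi(a)e^{ia}\big[w(r)-w(r-a/\omega)\big]da+O(N^{-2}).$$
The integral multiplies the mode $e^{\pm i4^mr}$ of $w$ by $c\,[\zeta(1)-\zeta(1\mp4^{m-M})]$. This factor is $0$ for $m<M$ and $c$ for $m\ge M$. The modes with $m\ge M$ sum to $\omega^{-5/4}w(\omega r)$. Hence
$$\operatorname{Tr}u_N(r)=cN^{-1/2}\varphi(r)\,e^{-i\omega r}w(\omega r)+O(N^{-2}).$$
The periodic function $e^{-ir}w(r)$ has mean $1/2$. Therefore
$$N^{1/2}\langle E_yq,u_N\rangle\longrightarrow\frac c2\int\bar q\varphi .$$
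Comparing with (26) for all $\varphi$ gives $q=0$.

If $f\in C_c^\infty$, equation (7) now forces $(e^{i(r-s)\Delta}f)(y(r))=0$ for all $r\in(s,t)$. Fix one such $r$, and take
$$f(x)=\chi_0(x)\,\overline{g\big(i(r-s),y(r)-x\big)},$$
where $\chi_0\in C_c^\infty(\mathbb R^3\setminus\{y(s)\})$ is nonnegative and not identically zero. Then $(e^{i(r-s)\Delta}f)(y(r))>0$. Hence $U(t,s)f\notin V_t$. ∎
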